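\documentclass[11pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mH}{\mathcal{H}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mT}{\mathbf{T}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\vb}{\mathrm{vb}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Counting Stable Sheaves on Hirzebruch Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
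We give a short proof of W. Wang's product formula, which compares the Euler characteristics of the moduli schemes of $\mu$-stable torsion free and locally free sheaves of any rank on a Hirzebruch orbifold. The proof computes the Euler characteristic of one incidence correspondence in two ways. It uses no classification of toric sheaves, no Riemann-Roch theorem for stacks and no double duals in families. We also derive Wang's rank $2$ generating function for $\mP(a,b)\times\mP^1$ from Klyachko's theorem for toric varieties and a single exact sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A torsion free sheaf on a smooth surface is obtained from a vector bundle, its double dual, by a modification at finitely many points. For this reason the generating function of Euler characteristics of moduli schemes of $\mu$-stable sheaves factors into a locally free part and a power of the partition function. L. G\"ottsche proved this in \cite[Proposition 3.1]{Got99}, using the point counts of K. Yoshioka \cite{Yos94} and the Weil conjectures. On toric surfaces the locally free part can be computed by localization, as in the work of A. A. Klyachko \cite{Kly91} and M. Kool \cite{Koo11,Koo15}.

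A. Gholampour, Y. Jiang and M. Kool \cite{GJK17} extended these methods to weighted projective planes by gluing stacky $S$-families. W. Wang \cite{Wan20} then treated the Hirzebruch orbifolds
$$\mH=\mH_r^{ab}=\mP(\mO_{\mP(a,b)}\oplus\mO_{\mP(a,b)}(r)),\qquad \gcd(a,b)=1,$$
and P. Kundu \cite{Kun26} has recently described the fixed loci for general smooth projective toric stacks. In \cite{Wan20} the product formula is obtained by adapting \cite[Lemma 7.4]{GJK17}, and its exponents come from the $K$-group and the Riemann-Roch theorem on the inertia stack. Our purpose is to prove the two main theorems of \cite{Wan20} more directly.

In Section 2, we describe $\mH$ and the modified Euler characteristic $\chi_\mE$. The exponents $a$ and $b$ in the product formula appear as the multiplicities of the regular representation in the fibers of the generating sheaf $\mE$ at the four torus fixed points.

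In Section 3, we prove the product formula. The usual geometric argument stratifies the moduli scheme so that the double dual becomes a morphism, by a result of J. Koll\'ar \cite{Kol08}. The fibers are then analyzed through equivariant sheaves or symmetric products; see \cite{GKY18} and \cite[Section 2]{GK19}. We go in the opposite direction. Starting from a vector bundle, we modify it at the four fixed points only. These modifications form closed subsets of Grassmannians, and they include all torus fixed sheaves, which is enough to compute an Euler characteristic. No sheaf has to be given a torus equivariant structure.

In Section 4, which is not needed for the product formula, we treat rank $2$ bundles on $\mP(a,b)\times\mP^1$.

Fix a rank $R\geq1$, a class $c_1$, a polarization $L$ of the coarse moduli scheme, and the generating sheaf $\mE=\bigoplus_{k=0}^{ab-1}\mO(-k,0)$ used in \cite{Wan20}. Let $M_\chi$ be the moduli scheme of $\mu$-stable torsion free sheaves on $\mH$ with rank $R$, first Chern class $c_1$ and $\chi_\mE=\chi$. Let $M^{\vb}_\chi$ be its open subset of locally free sheaves.

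\begin{theorem}[Wang]\label{product}
Suppose $\gcd(a,b)=1$. For all $r$, $R$, $c_1$ and $L$, the following identity holds in $\mZ(\!(q^{-1})\!)$:
$$\sum_{\chi\in\mZ}e(M_\chi)\,q^\chi=\prod_{k=1}^\infty\frac{1}{(1-q^{-ak})^{2R}(1-q^{-bk})^{2R}}\cdot\sum_{\chi\in\mZ}e(M_\chi^{\vb})\,q^\chi .$$
\end{theorem}

\begin{theorem}[Wang]\label{ranktwo}
Suppose $\gcd(a,b)=1$, $r=0$ and $R=2$. Let $L$ pull back to $\mO(ab,1)$ and let $c_1=c_1(\mO(m,n))$. Put $C=a+b+ab-1$ and $f=(\frac n2+1)(m+C)$. Then
$$\sum_{\chi}e(M^{\vb}_\chi)q^\chi=\Big(-\sum_{C_1}+\sum_{C_4}+\sum_{C_5}+2\sum_{C_6}\Big)q^{f-\frac12ij}+2\Big(\sum_{C_2}+\sum_{C_3}\Big)q^{f-\frac14(ij-jk+kl+li)}.$$
All sums run over integer tuples with $2\mid m+i$ and $2\mid n+j$, subject to
\begin{align*}
C_1&=\{(i,j,k,l): 2\mid j-l,\ 2a\mid i+k,\ 2b\mid i-k,\ i=abj,\ |l|<j,\ |k|<abj\},\\
C_2&=\{(i,j,k,l): 2\mid j-l,\ 2a\mid i+k,\ 2b\mid i-k,\ -i<k<abl<i,\ k>-abj,\ l<j\},\\
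C_4&=\{(i,j,k): 2\mid j+k,\ b\mid i,\ ab|k|<i<abj\},\\
C_6&=\{(i,j,k): 2a\mid i+k,\ 2b\mid i-k,\ |k|<abj<i\}.
\end{align*}
The sets $C_3$ and $C_5$ are obtained from $C_2$ and $C_4$ by exchanging $a$ and $b$.
\end{theorem}

\begin{remark}
Several ingredients are borrowed. Sorting sheaves by their double duals is the idea of \cite{Yos94,Got99}. The count of monomial submodules in Proposition \ref{local} is the standard one, which goes back to G. Ellingsrud and S. A. Str{\o}mme \cite{ES87}; for the extra torus in higher rank, see for instance \cite[Section 2]{GK19}. The reduction of rank $2$ to weighted points on $\mP^1$ is due to Klyachko and Kool, and is also the method of \cite{Wan20}. No result of \cite{Wan20} or \cite{GJK17} is used below.
\end{remark}

\section{Hirzebruch Orbifolds}

\subsection{Open Affine Covers} ~\\

We work over $\mC$, and the index $s\in\{1,2,3,4\}$ is read modulo $4$. We have $\mH=[Z/G]$, where
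$$Z=\mC^4\setminus\big(\{x_1=x_3=0\}\cup\{x_2=x_4=0\}\big)$$
and $(\tau,\lambda)\in G=(\mC^*)^2$ acts by $(\tau^ax_1,\lambda x_2,\tau^bx_3,\tau^r\lambda x_4)$. Sheaves on $\mH$ are $G$-equivariant sheaves on $Z$. Since $Z$ has trivial Picard group and only constant units, the line bundles on $\mH$ are the bundles $\mO(u,v)$ given by the characters $\tau^u\lambda^v$. The divisors $D_s=\{x_s=0\}$ have classes $(a,0)$, $(0,1)$, $(b,0)$, $(r,1)$.

As $\gcd(a,b)=1$, the group $G$ is a subtorus of $(\mC^*)^4$. Choose a complement, so that $(\mC^*)^4=G\times\mT$. The torus $\mT$ acts on $\mH$, and its only finite orbits are the four points $P_s=D_s\cap D_{s+1}$, which we call the \emph{corners}. Scaling $x_{s+2}$ and $x_{s+3}$ to $1$ gives a chart
$$\mU_s=\{x_{s+2}x_{s+3}\neq0\}\cong[\operatorname{Spec}\mC[x_s,x_{s+1}]/G_s]$$
centered at $P_s$. The character $\tau$ identifies the groups $G_1,G_2,G_3,G_4$ with $\mu_b,\mu_a,\mu_a,\mu_b$. Put $w_s=ab/|G_s|$, so that
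$$(w_1,w_2,w_3,w_4)=(a,b,b,a).$$

\subsection{Modified Hilbert Polynomial} ~\\

Let $\epsilon$ be the map to the coarse moduli scheme. Following F. Nironi \cite{Nir08}, put
$$\chi_\mE(F)=\chi(F\otimes\mE^\vee),\qquad P_\mE(F,z)=\chi_\mE(F\otimes\epsilon^*L^z).$$
The slope of a torsion free sheaf is the ratio of the linear to the quadratic coefficient of $P_\mE$. The sheaf is \emph{$\mu$-stable} if every nonzero subsheaf of smaller rank has smaller slope. As usual, the automorphisms of a $\mu$-stable sheaf are scalars.

\begin{proposition}\label{point}
Let $Q$ be a coherent sheaf supported at $P_s$, viewed as a finite dimensional $G_s$-equivariant $\mC[x_s,x_{s+1}]$-module. Then $\chi_\mE(Q)=w_s\dim Q$.
\end{proposition}

\begin{proof}
We have $\chi_\mE(Q)=\sum_{k=0}^{ab-1}\dim(Q\otimes\tau^k)^{G_s}$, and each character of $G_s$ occurs exactly $w_s$ times among the $\tau^k$.
\end{proof}

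\begin{proposition}\label{line}
With $C=a+b+ab-1$, we have $\chi_\mE(\mO(u,v))=(v+1)\big(u+\frac{C-rv}{2}\big)$.
\end{proposition}

\begin{proof}
On $\mP(a,b)$ put $h(u)=\sum_{k=0}^{ab-1}\chi(\mO(u+k))$. The section $x_1^b-x_3^a$ of $\mO(ab)$ vanishes at one reduced point with trivial stabilizer, so $h(u+1)=h(u)+1$. The duality $\chi(\mO(u))=-\chi(\mO(-a-b-u))$ gives $h(u)=-h(-C-u)$. Hence $h(u)=u+C/2$.

The bundle $\mO(u,-1)$ has no cohomology on the fibers of $\mH\to\mP(a,b)$, so the formula holds for $v=-1$. On $D_2\cong\mP(a,b)$ the section $x_4$ trivializes $\mO(r,1)$. Hence $\chi_\mE(\mO(u,v))-\chi_\mE(\mO(u,v-1))=h(u-rv)$, and the formula follows for all $v$.
\end{proof}

In particular, the nonconstant coefficients of $P_\mE(\mO(u,v),z)$ are affine functions of $(u,v)$. By the syzygy theorem for $\mC[x_1,\dots,x_4]$, every coherent sheaf has a finite resolution by sums of line bundles. So $R$, $c_1$ and $\chi$ determine $P_\mE$. In Theorem \ref{product}, Proposition \ref{line} serves only to ensure in this way that $M_\chi$ is of finite type.

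\section{Moduli Space of Sheaves}

\subsection{Moduli Functor} ~\\

We use only the basic features of the construction of $M_\chi$ in \cite{Nir08}. It is a quasi-projective coarse moduli scheme, so its closed points are isomorphism classes and every flat family induces a morphism to it. It is the quotient of a scheme of finite type which carries a flat family. Pulling back sheaves gives an action of $\mT$ on $M_\chi$.

We also use three standard facts about constructible subsets of complex varieties.
\begin{enumerate}
\item[(E1)] The Euler characteristic $e$ is additive. If a morphism maps $X$ into $Y$ and the fiber in $X$ over each point of $Y$ has Euler characteristic $c$, then $e(X)=c\,e(Y)$ \cite{Mac74}. In particular, injective morphisms preserve $e$.
\item[(E2)] If $X$ is invariant under a torus, then $X$ and its fixed locus have the same Euler characteristic \cite{BB73}.
\item[(E3)] A countable cover of a variety by constructible subsets has a finite subcover.
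\end{enumerate}
For (E3), Baire's theorem shows that some member of the cover is dense in an irreducible component. It then contains a nonempty open set, and noetherian induction applies.

\subsection{Corner Subsheaves} ~\\

\begin{definition}
Let $E$ be locally free of rank $R$. A \emph{corner subsheaf} of $E$ is a coherent subsheaf $F\subset E$ such that $E/F$ is supported at the corners. We write $Q_\ell(E)$ for the set of corner subsheaves with $\chi_\mE(E/F)=\ell$.
\end{definition}

A corner subsheaf $F$ has $F^{**}=E$ and $c_1(F)=c_1(E)$. It is $\mu$-stable if and only if $E$ is, because any subsheaf $E'\subset E$ has the same rank and slope as $E'\cap F$.

By Proposition \ref{point}, if $F\in Q_\ell(E)$, then $E/F$ has length at most $\ell$ on each chart. So it is a quotient there of the finite dimensional space
$$W_s=E|_{\mU_s}\big/(x_s,x_{s+1})^\ell\,E|_{\mU_s}.$$
Thus $Q_\ell(E)$ is the set of quadruples of subspaces $K_s\subset W_s$ such that
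\begin{equation}\label{grass}
K_s\text{ is preserved by }x_s,\ x_{s+1}\text{ and }G_s,\qquad\sum_sw_s\codim K_s=\ell .
\end{equation}
This is a closed subset of a finite union of products of Grassmannians.

If $E$ moves in a family over a scheme $S$ of finite type, then the $W_s$ are vector bundles on $S$, and \eqref{grass} defines a projective $S$-scheme $Q_{\ell,S}$. On it, the kernel of the surjection $E\to\bigoplus_sW_s/K_s$ is a flat family of corner subsheaves, since the source and the target are flat.

Define integers $\gamma_\ell$ by
$$\sum_{\ell\geq0}\gamma_\ell\,q^{-\ell}=\prod_{s=1}^4\prod_{k=1}^\infty\frac1{(1-q^{-w_sk})^R}.$$
This is the infinite product in Theorem \ref{product}.

\begin{proposition}\label{local}
For every locally free sheaf $E$ of rank $R$, we have $e(Q_\ell(E))=\gamma_\ell$.
\end{proposition}

\begin{proof}
We may assume $\ell>0$. Choose a basis of $G_s$-eigenvectors in the fiber of $E$ at $P_s$ and lift it to eigenvectors $e_1,\dots,e_R\in W_s$. The monomials $x_s^\alpha x_{s+1}^\beta e_j$ with $\alpha+\beta<\ell$ form a basis of $W_s$. Let $(\mC^*)^{2+R}$ act on $W_s$ by scaling $x_s,x_{s+1},e_1,\dots,e_R$. This action preserves the conditions \eqref{grass}, so the product of the four tori acts on $Q_\ell(E)$.

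The monomials have distinct weights. Hence the fixed submodules $K_s$ are those spanned by monomials, and these are automatically $G_s$-invariant. Those of codimension $d\leq\ell$ correspond to $R$-tuples of partitions of total size $d$. So there are $\gamma_\ell$ fixed points, and (E2) applies.
\end{proof}

\subsection{Generating Functions} ~\\

\begin{proof}[Proof of Theorem \ref{product}]
Fix $\chi$. For $\ell\geq0$ consider the correspondence
$$\Gamma_\ell=\{([F],[E]):[E]\in M^{\vb}_{\chi+\ell},\ F\in Q_\ell(E)\}\subset M_\chi\times M^{\vb}_{\chi+\ell}.$$
Let $S$ be a scheme of finite type carrying a family whose members are exactly the bundles in $M^{\vb}_{\chi+\ell}$. Then $\Gamma_\ell$ is the image of $Q_{\ell,S}$, so it is constructible by Chevalley's theorem. So is its projection $A_\ell\subset M_\chi$, which is $\mT$-invariant because $\mT$ fixes the corners.

We compute $e(\Gamma_\ell)$ using both projections. Since $E\cong F^{**}$, the first projection $\Gamma_\ell\to A_\ell$ is bijective and the sets $A_\ell$ are pairwise disjoint. The fiber of the second projection over $[E]$ is the image of $Q_\ell(E)\to M_\chi$. This morphism is injective, because an isomorphism between two corner subsheaves extends to an automorphism of their double dual $E$, which is a scalar. By (E1) and Proposition \ref{local},
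$$e(A_\ell)=e(\Gamma_\ell)=\gamma_\ell\,e(M^{\vb}_{\chi+\ell}).$$

Now let $[F]\in M_\chi^\mT$. As $\mH$ is smooth of dimension $2$, the sheaf $F^{**}$ is locally free and $F^{**}/F$ has finite support. This support is $\mT$-invariant, so it consists of corners. Hence the sets $A_\ell$ cover $M_\chi^\mT$, and by (E3) only finitely many of them meet it. Applying (E2) to $M_\chi$ and to each $A_\ell$, we get
\begin{equation}\label{coefficient}
e(M_\chi)=e(M_\chi^\mT)=\sum_{\ell\geq0}e(A_\ell^\mT)=\sum_{\ell\geq0}e(A_\ell)=\sum_{\ell\geq0}\gamma_\ell\,e(M^{\vb}_{\chi+\ell}),
\end{equation}
with only finitely many nonzero terms.

Since $\gcd(a,b)=1$, we have $\gamma_\ell>0$ for $\ell\gg0$. Therefore $e(M^{\vb}_\chi)$, and then also $e(M_\chi)$, vanishes for $\chi\gg0$. So both series lie in $\mZ(\!(q^{-1})\!)$, and \eqref{coefficient} is the coefficient of $q^\chi$ in the theorem.
\end{proof}

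\section{Rank 2}

From now on $r=0$, $R=2$, $c_1=c_1(\mO(m,n))$ and $\epsilon^*L=\mO(ab,1)$. Put $\deg F=u+abv$ when $\det F=\mO(u,v)$. By Proposition \ref{line} and additivity,
$$P_\mE(F,z)=ab\,(\rk F)\,z^2+\big(\deg F+(ab+\tfrac C2)\rk F\big)z+\chi_\mE(F).$$
So $\mu$-stability can be tested with $\deg/\rk$.

\subsection{Toric Bundles} ~\\

We apply Klyachko's classification to the toric variety $Z$ rather than to the stack. It reads as follows \cite{Kly90}, \cite[Theorem 5.19]{Per04}. The category of $(\mC^*)^4$-equivariant reflexive sheaves on $Z$ is equivalent to that of finite dimensional vector spaces $V$ with four increasing $\mZ$-filtrations $V_s(\cdot)$, each running from $0$ to $V$. The module of global sections of the sheaf is
$$\bigoplus_{\alpha\in\mZ^4}\big(V_1(\alpha_1)\cap\dots\cap V_4(\alpha_4)\big)x^\alpha .$$

Let $V=\mC^2$. Take $\Delta\in\mZ_{\geq0}^4$ and a line $p_s\subset V$ for each $s$ with $\Delta_s>0$. Terms involving the other $p_s$ are omitted. Define $E(\Delta,p)$ and $Q$ by the exact sequence
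\begin{equation}\label{sequence}
0\to E(\Delta,p)\to V\otimes\mO\to\bigoplus_s(V/p_s)\otimes\mO_{\Delta_sD_s}\to Q\to0 ,
\end{equation}
in which the middle arrow is the natural one. The sections of $E(\Delta,p)$ over $Z$ are spanned by the elements $\xi x^\alpha$ with $\xi\in V$ and $\alpha\geq0$ such that $\xi\in p_s$ whenever $\alpha_s<\Delta_s$. So it is the reflexive sheaf whose $s$th filtration is $0$ in negative degrees, $p_s$ in degrees $0,\dots,\Delta_s-1$, and $V$ afterwards. In particular it is locally free on $\mH$, and its isomorphism class is $\mT$-invariant.

\begin{proposition}\label{fixed}
Every $\mT$-fixed $\mu$-stable bundle $E$ of rank $2$ is isomorphic to some $E(\Delta,p)\otimes\mO(u,v)$. Here $\Delta$, $u$, $v$ are unique, and $p$ is unique up to $\GL(V)$.
\end{proposition}

\begin{proof}
We first lift the action by a standard argument; compare \cite[Proposition 4.4]{Koo11}. The module $B=H^0(Z,E)$ over $\mC[x_1,\dots,x_4]$ is $\mZ^2$-graded and is generated by a finite dimensional sum $B'$ of graded pieces. The pairs $(t,\varphi)$, with $t\in\mT$ and $\varphi$ a graded $t$-semilinear automorphism of $B$, form a closed subgroup $\widehat\mT\subset\mT\times\GL(B')$. The map $\widehat\mT\to\mT$ is onto because $[E]$ is fixed, and its kernel is $\operatorname{Aut}E=\mC^*$. Hence $\widehat\mT$ is a torus, and the map has a section which is unique up to a character. So $E$ has a $(G\times\mT)$-equivariant structure on $Z$ extending that of $G$, unique up to a character of $\mT$.

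Twisting by a character of $(\mC^*)^4$ shifts the four filtrations. Exactly one twist makes each of them first become nonzero in degree $0$, and this twist is of the form $E(\Delta,p)$. It does not depend on the chosen section, which gives the uniqueness of $\Delta$ and $p$. Finally, $\det E$ determines $(u,v)$.
\end{proof}

Put $(\Lambda_1,\dots,\Lambda_4)=(a\Delta_1,\Delta_2,b\Delta_3,\Delta_4)$ and
$$i=\Lambda_1+\Lambda_3,\quad j=\Lambda_2+\Lambda_4,\quad k=\Lambda_1-\Lambda_3,\quad l=\Lambda_4-\Lambda_2 .$$
The divisors $\Delta_sD_s$ have degrees $(\delta_1,\dots,\delta_4)=(\Lambda_1,ab\Lambda_2,\Lambda_3,ab\Lambda_4)$.

\begin{proposition}\label{invariants}
The bundle $E=E(\Delta,p)\otimes\mO(u,v)$ has determinant $\mO(2u-i,2v-j)$. If this equals $\mO(m,n)$, then
$$\chi_\mE(E)=f-\tfrac12ij+\sum_{s:\,p_s=p_{s+1}}\Lambda_s\Lambda_{s+1}.$$
Moreover, $E$ is $\mu$-stable if and only if $\sum_{p_s=p_0}\delta_s<\sum_{p_s\neq p_0}\delta_s$ for every line $p_0\subset V$.
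\end{proposition}

\begin{proof}
On $\mU_s$ the middle map of \eqref{sequence} is onto unless $p_s=p_{s+1}$. In that case its cokernel is $\mC[x_s,x_{s+1}]/(x_s^{\Delta_s},x_{s+1}^{\Delta_{s+1}})$. So $Q$ has finite support, which gives the determinant. Twist \eqref{sequence} by $\mO(u,v)$ and apply Propositions \ref{point} and \ref{line}. Since $w_s\Delta_s\Delta_{s+1}=\Lambda_s\Lambda_{s+1}$, we obtain
$$\chi_\mE(E)=2(u+\tfrac C2)(v+1)-i(v+1)-j(u+\tfrac C2)+\sum_{p_s=p_{s+1}}\Lambda_s\Lambda_{s+1}.$$
The first three terms add up to $\frac12(2u-i+C)(2v-j+2)-\frac12ij=f-\frac12ij$.

For stability we may take $u=v=0$, so that $\frac12\deg E=-\frac12\sum_s\delta_s$. By passing to double duals, it suffices to test line bundles mapping nontrivially to $E$. Such a map is a homogeneous element of $H^0(Z,E)$, and if one exists, then there is one of the form $\xi x^\alpha$. With $p_0=\mC\xi$, the latter factors through the subsheaf
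$$E\cap(p_0\otimes\mO)\cong\mO\Big(-\sum_{p_s\neq p_0}\Delta_sD_s\Big).$$
So only these subsheaves need to be tested. Their degrees are $-\sum_{p_s\neq p_0}\delta_s$, which gives the criterion.
\end{proof}

\subsection{Generating Functions} ~\\

\begin{proof}[Proof of Theorem \ref{ranktwo}]
By (E2) and Proposition \ref{fixed}, we must count the stable pairs $(\Delta,p)$ modulo $\GL(V)$ which admit a twist with determinant $\mO(m,n)$. In terms of $(i,j,k,l)\in\mZ^4$, the existence of the twist and the integrality of $\Delta$ mean
$$2\mid m+i,\quad2\mid n+j,\quad2\mid j-l,\quad2a\mid i+k,\quad2b\mid i-k .$$
All $\Delta_s$ are positive exactly when $|k|<i$ and $|l|<j$.

By Proposition \ref{invariants}, stability and $\chi_\mE$ depend only on $\Delta$ and on which of the $p_s$ coincide, and stability requires at least three distinct lines. A pattern with exactly three distinct lines is one $\GL(V)$-orbit and gives one fixed point. Four distinct lines are classified by their cross ratio. In that case $Q=0$, so \eqref{sequence} defines a flat family over $\mP^1\setminus\{0,1,\infty\}$. This curve injects into the moduli scheme and contributes $-1$. By (E3), each $(M_\chi^{\vb})^\mT$ is a finite disjoint union of such points and curves.

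The data are symmetric under the exchange of the indices $2$ and $4$. They are also symmetric under the exchange of $1$ and $3$ together with that of $a$ and $b$. Up to these symmetries, Proposition \ref{invariants} gives the following cases.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
\text{pattern}&\text{positivity and stability}&e&\chi_\mE-f+\frac12ij\\ \hline
\text{four distinct lines}&|k|<i,\ \ |l|<j,\ \ |k|<abj,\ \ ab|l|<i&-1&0\\
p_1=p_3&\text{as in the first row, and }i<abj&1&0\\
p_2=p_4&\text{as in the first row, and }i>abj&1&0\\ \hline
p_1=p_2&-i<k<abl<i,\ \ k>-abj,\ \ l<j&1&\frac14(i+k)(j-l)\\ \hline
\Delta_1=0&k=-i,\ \ ab|l|<i<abj&1&0\\ \hline
\Delta_2=0&l=j,\ \ |k|<abj<i&1&0\\ \hline
\end{array}$$
The first three rows cancel unless $i=abj$, and leave $-\sum_{C_1}$. The fourth row is the sum over $C_2$, with exponent
$$f-\tfrac12ij+\tfrac14(i+k)(j-l)=f-\tfrac14(ij-jk+kl+li).$$
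By symmetry, $p_1=p_4$ gives the same sum, and $p_3=p_2$ and $p_3=p_4$ each give the sum over $C_3$. After $l$ is renamed $k$, the fifth row is the sum over $C_4$, and likewise $\Delta_3=0$ gives $C_5$. The last row and the case $\Delta_4=0$ each give $C_6$. Adding these contributions proves the theorem.
\end{proof}

\begin{thebibliography}{GKY18}

\bibitem[BB73]{BB73} A. Bia{\l}ynicki-Birula, \emph{On fixed point schemes of actions of multiplicative and additive groups}, Topology 12 (1973).

\bibitem[ES87]{ES87} G. Ellingsrud and S. A. Str{\o}mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987).

\bibitem[GJK17]{GJK17} A. Gholampour, Y. Jiang and M. Kool, \emph{Sheaves on weighted projective planes and modular forms}, Adv. Theor. Math. Phys. 21 (2017), arXiv:1209.3922.

\bibitem[GK19]{GK19} A. Gholampour and M. Kool, \emph{Higher rank sheaves on threefolds and functional equations}, \'Epijournal G\'eom. Alg\'ebrique 3 (2019), Article 17.

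\bibitem[GKY18]{GKY18} A. Gholampour, M. Kool and B. Young, \emph{Rank 2 sheaves on toric 3-folds: classical and virtual counts}, Int. Math. Res. Not. (2018), arXiv:1509.03536.

\bibitem[G\"ot99]{Got99} L. G\"ottsche, \emph{Theta functions and Hodge numbers of moduli spaces of sheaves on rational surfaces}, Comm. Math. Phys. 206 (1999), arXiv:math/9808007.

\bibitem[Kly90]{Kly90} A. A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR Izv. 35 (1990), 337--375.

\bibitem[Kly91]{Kly91} A. A. Klyachko, \emph{Vector bundles and torsion free sheaves on the projective plane}, preprint, Max-Planck-Institut f\"ur Mathematik (1991).

\bibitem[Kol08]{Kol08} J. Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576.

\bibitem[Koo11]{Koo11} M. Kool, \emph{Fixed point loci of moduli spaces of sheaves on toric varieties}, Adv. Math. 227 (2011), arXiv:0810.0418.

\bibitem[Koo15]{Koo15} M. Kool, \emph{Euler characteristics of moduli spaces of torsion free sheaves on toric surfaces}, Geom. Dedicata 176 (2015), arXiv:0906.3393.

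\bibitem[Kun26]{Kun26} P. Kundu, \emph{Fixed point locus of moduli spaces of sheaves on toric DM stacks}, arXiv:2605.01730.

\bibitem[Mac74]{Mac74} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974).

\bibitem[Nir08]{Nir08} F. Nironi, \emph{Moduli spaces of semistable sheaves on projective Deligne-Mumford stacks}, arXiv:0811.1949.

\bibitem[Per04]{Per04} M. Perling, \emph{Graded rings and equivariant sheaves on toric varieties}, Math. Nachr. 263--264 (2004).

\bibitem[Wan20]{Wan20} W. Wang, \emph{Toric sheaves on Hirzebruch orbifolds}, Doc. Math. 25 (2020), arXiv:1803.11215.

\bibitem[Yos94]{Yos94} K. Yoshioka, \emph{The Betti numbers of the moduli space of stable sheaves of rank 2 on $\mP^2$}, J. Reine Angew. Math. 453 (1994).

\end{thebibliography}
\end{document}
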